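\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{DAG-width and circumference of digraphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bang-Jensen and Larsen proved that circumference at most $p$ forces DAG-width
at most $p$, and that this bound is tight. We give a short proof directly from
the definition: the nodes of the decomposition are the paths of the digraph,
and the bag of a path consists of its last $p$ vertices. For fixed $p$,
identifying paths with the same last $p$ vertices gives a polynomial algorithm.
The same bags also show that the Kelly-width is at most $p$ and the directed
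tree-width at most $p-1$, as conjectured by Kintali.\\

\noindent{\bf Keywords:} DAG-width, circumference, path tree, Kelly-width,
directed tree-width
\end{abstract}

\section{Introduction}

We use standard notation, as in \cite{book}. Digraphs $D=(V,A)$ are finite and
have no loops. Paths and cycles are directed and do not repeat vertices. We
regard a path as a sequence of vertices, so a single vertex is a path, and we
write $PQ$ for the sequence $P$ followed by the sequence $Q$. We call $P$ an
{\bf initial segment} of $PQ$, allowing $Q$ to be empty. A digraph has
{\bf circumference} at most $p$ if none of its cycles has more than $p$
vertices. Throughout, $p$ is a positive integer.

Birmel\'e \cite{birmele} showed that an undirected graph of circumference
$p\geq 3$ has tree-width at most $p-1$. He built the decomposition on a
depth-first search tree, each bag being a vertex together with its nearest
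ancestors. Kintali \cite{kintali} applied depth-first search to digraphs of
circumference $p$. He gave the bound $p+1$ for DAG-width, Kelly-width and
directed tree-width, and conjectured that the correct bounds are $p$, $p$ and
$p-1$ respectively.

The bound for DAG-width was established by Bang-Jensen and Larsen \cite{BL},
who deduced that the $k$-linkage problem is polynomial for fixed $k$ and $p$.
Their argument, the only one we know for the tight bound, uses the cops and
robber game. After a reduction to strong digraphs, the cops occupy a maximal
cycle and repeatedly reroute it through the territory of the robber, with two
cases according to how that territory is attached to the cycle. The strategy is
then turned into a decomposition by the results of \cite{berwanger,obdrzalek}
on monotone strategies.

In this paper we write down the decomposition explicitly and check the three
conditions of the definition. The proof relies on no earlier result and needs
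no game, no reduction to strong digraphs and no rerouting of cycles. We keep
Birmel\'e's bags, but replace the search tree by the forest of \emph{all}
paths. For undirected graphs the trees of this forest are the path trees of
Godsil \cite{godsil}. A related idea, that of placing cops one by one along a
path, was used by Ganian et al.\ \cite{ganian} to bound DAG-depth in terms of
the length of a longest path. The proof is in Section~\ref{secmain}.
Section~\ref{secother}, on which it does not depend, treats the other two parts
of Kintali's conjecture.

\section{DAG-width: definitions}

DAG-width is due to Berwanger, Dawar, Hunter and Kreutzer and, independently,
Obdr\v{z}\'alek; see \cite{berwanger,obdrzalek}. We use the same definition as
\cite{BL}. To keep two digraphs apart, we call the vertices of a decomposition
{\bf nodes}. In an acyclic digraph $H$ we write $h\leq h'$ if $H$ has a path
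from $h$ to $h'$, and a {\bf root} is a node of in-degree zero.

\begin{definition}
Let $D=(V,A)$ be a digraph and $U,W\subseteq V$. Then $W$ {\bf guards} $U$ if
$y\in W$ for every arc $xy$ with $x\in U$ and $y\notin U$.
\end{definition}

\begin{definition}
A {\bf DAG-decomposition} of $D=(V,A)$ consists of an acyclic digraph $H$ and a
{\bf bag} $X_h\subseteq V$ for each node $h$ of $H$, such that the following
hold, where $X_{\geq h}=\bigcup_{h\leq h'}X_{h'}$.
\begin{description}
\item[\textnormal{D1)}] Every vertex of $D$ lies in some bag.
\item[\textnormal{D2)}] If $h\leq h'\leq h''$, then
$X_h\cap X_{h''}\subseteq X_{h'}$.
\item[\textnormal{D3)}] If $(h,h')$ is an arc of $H$, then $X_h\cap X_{h'}$
guards $X_{\geq h'}\setminus X_h$. If $h$ is a root, then $\emptyset$ guards
$X_{\geq h}$.
\end{description}
Its {\bf width} is the size of a largest bag. The {\bf DAG-width} of $D$ is the
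least width of a DAG-decomposition of $D$.
\end{definition}

\section{Decomposing digraphs with bounded circumference}\label{secmain}

Let $D$ have circumference at most $p$. For a path $P$ of $D$, let $X_P$ be the
set of the last $p$ vertices of $P$, or all of $V(P)$ if $P$ has fewer than $p$
vertices. We need two observations.
\begin{description}
\item[\textnormal{(a)}] \emph{If $P$ is an initial segment of $P'$, then
$V(P)\cap X_{P'}\subseteq X_P$.} Indeed, a vertex of $P$ has no more vertices
after it on $P$ than it has on $P'$.
\item[\textnormal{(b)}] \emph{If the last vertex of $P$ has an arc to a vertex
$y$ of $P$, then $y\in X_P$.} Indeed, this arc and the part of $P$ from $y$
onwards form a cycle, which has at most $p$ vertices.
\end{description}

\begin{theorem}[\cite{BL}]\label{main}
Every digraph $D=(V,A)$ of circumference at most $p$ has DAG-width at most $p$.
For every $p$, the complete digraph on $p$ vertices attains this bound.
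\end{theorem}

\begin{proof}
Let the nodes of $H$ be the paths of $D$, with an arc from $P$ to every path of
the form $Pv$, where $v\in V$. Then $H$ is acyclic, its roots are the
one-vertex paths, and $P\leq P'$ means that $P$ is an initial segment of $P'$.
Give the node $P$ the bag $X_P$, which has size at most $p$.

D1 holds because the one-vertex path $v$ has bag $\{v\}$.

D2 holds because $P\leq P'\leq P''$ implies
$X_P\cap X_{P''}\subseteq V(P')\cap X_{P''}\subseteq X_{P'}$, by (a).

For D3, consider a node $Pv$. If it is a root, we take $P$ to be empty and
$X_P=\emptyset$, so that both parts of D3 say that $X_P\cap X_{Pv}$ guards
$X_{\geq Pv}\setminus X_P$. Let $R$ be the set of vertices reachable from $v$
in $D-V(P)$. The nodes $P'\geq Pv$ are the paths $PQ$, where $Q$ is a path of
$D-V(P)$ starting at $v$. The bag $X_{PQ}$ contains the last vertex of $Q$ and,
by (a), is contained in $X_P\cup V(Q)$. Hence
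\[
X_{\geq Pv}\setminus X_P=R .
\]
Let $xy$ be an arc with $x\in R$ and $y\notin R$. By the definition of $R$, the
vertex $y$ lies on $P$. Choose $Q$ as above ending at $x$. Then $y\in X_{PQ}$
by (b), and so $y\in X_P\cap X_{Pv}$ by (a). This proves D3, and with it the
upper bound.

Now let $D$ be the complete digraph on $p$ vertices, which has circumference at
most $p$, and take any DAG-decomposition of it. In $D$, if $W$ guards a
non-empty set $U$, then $U\cup W=V$. So by D1 and D3 some root $r$ has
$X_{\geq r}=V$. Choose a $\leq$-maximal node $h$ with $X_{\geq h}=V$. If
$X_h\neq V$, then $X_{\geq h'}\setminus X_h$ is non-empty for some arc
$(h,h')$. This set and its guard $X_h\cap X_{h'}$ both lie in $X_{\geq h'}$, so
$X_{\geq h'}=V$, contrary to the choice of $h$. Thus $X_h=V$ and the width is
$p$.
\end{proof}

The forest $H$ can be exponentially large. However, by (b), the ways of
continuing a path depend only on its last $p$ vertices. This gives the
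algorithmic corollary of \cite{BL} with an explicit running time.

\begin{corollary}\label{alg}
Fix $p$. Given a digraph $D$ with $n$ vertices and circumference at most $p$,
one can construct in time $O(n^{p+1})$ a DAG-decomposition of $D$ with width at
most $p$ and $O(n^p)$ nodes.
\end{corollary}

\begin{proof}
For a path $P$, let $\tau(P)$ be its final segment with vertex set $X_P$. Let
the nodes of $H'$ be the paths $S$ of $D$ with at most $p$ vertices. The bag of
$S$ is $X_S=V(S)$, and there is an arc from $S$ to $\tau(Sv)$ whenever $Sv$ is
a path. We can build $H'$ by listing all sequences of at most $p+1$ vertices.

Let $H$ be as in the proof of Theorem~\ref{main}. By (b), $Pv$ is a path if and
only if $\tau(P)v$ is a path, and in that case $\tau(Pv)=\tau(\tau(P)v)$. So
$\tau$ maps the out-neighbours of $P$ in $H$ onto the out-neighbours of
$\tau(P)$ in $H'$. By induction, the walks of $H'$ starting at $\tau(P)$ are
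exactly the images of the paths of $H$ starting at $P$. Since $\tau(S)=S$ for
every node $S$ of $H'$, every walk of $H'$ is such an image. It therefore has
at most $n$ nodes, and $H'$ is acyclic.

It also follows that every arc of $H'$ is the image of an arc of $H$, and every
chain $S\leq S'\leq S''$ is the image of a chain. Every root of $H'$ is a
one-vertex path, hence a root of $H$. Finally, $\tau$ preserves bags, so
$X_{\geq\tau(P)}$ computed in $H'$ equals $X_{\geq P}$ computed in $H$. Thus
$H'$ inherits D1--D3 from $H$.
\end{proof}

\section{Other width measures of digraphs with bounded circumference}
\label{secother}

For the other two measures in Kintali's conjecture, observations (a) and (b)
can be applied to a single search forest. We follow \cite{kintali} in using
that forest, with one vertex at each node, for the directed tree-width; the
guarding sets are different. We are not aware of an earlier proof of the two
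bounds in Theorem~\ref{other}.

We first recall what is needed. Given a linear ordering of $V$, the
{\bf support} of $v$ is the set of later vertices $y$ for which there is a
$(v,y)$-path whose inner vertices all precede $v$ in the ordering. Hunter and
Kreutzer \cite{hunter} proved that $D$ has {\bf Kelly-width} at most $p$ if and
only if, in some ordering, every support has size at most $p-1$.

\begin{definition}[\cite{johnson}]
A set $S\subseteq V\setminus Z$ is {\bf $Z$-normal} if every walk in $D-Z$ with
both ends in $S$ stays in $S$. An {\bf arboreal decomposition} of $D$ consists
of an out-tree $T$, a partition $(W_t)_{t\in V(T)}$ of $V$ into non-empty sets
and, for each arc $e=st$ of $T$, a set $Z_e\subseteq V$ such that
$\bigcup_{t\leq t'}W_{t'}$ is $Z_e$-normal. The {\bf directed tree-width} of
$D$ is the least $w$ for which there is such a decomposition with
$|W_t\cup\bigcup_e Z_e|\leq w+1$ for every node $t$, the union being over the
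arcs $e$ incident with $t$.
\end{definition}

\begin{theorem}\label{other}
Every digraph $D$ of circumference at most $p$ has Kelly-width at most $p$ and
directed tree-width at most $p-1$.
\end{theorem}

\begin{proof}
Run a depth-first search on $D$, restarting until all vertices are visited, and
let $T$ be the search forest. For a vertex $v$, let $P_v$ be the path of $T$
from a root to $v$, let $Z_v=X_{P_v}\setminus\{v\}$, and let $F_v$ be the set
of vertices finished no later than $v$. At no time during the search does a
finished vertex have an unvisited out-neighbour. Just after $v$ is finished,
the visited but unfinished vertices are those of $P_v-v$.

We claim that if a walk from $v$ leaves $F_v$, then its first vertex $y$
outside $F_v$ belongs to $Z_v$. Let $x$ be the vertex just before $y$ on the
walk, and take a $(v,x)$-path inside $F_v$. This path meets $P_v$ only in $v$,
so it extends $P_v$ to a path $P'$ ending at $x$. As $x\in F_v$ and
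$y\notin F_v$, the vertex $y$ lies on $P_v-v$. Now (b) gives $y\in X_{P'}$ and
(a) gives $y\in Z_v$, as claimed.

Order $V$ by finishing time. By the claim, the support of $v$ is contained in
$Z_v$, which has size at most $p-1$. This proves the bound on Kelly-width.

Turn $T$ into an out-tree by adding arcs from its first root to its other
roots, leaving the sets $Z_v$ unchanged. Put $W_v=\{v\}$, and put $Z_e=Z_v$ for
the arc $e$ entering $v$. The sets on the arcs incident with $v$ all lie in
$X_{P_v}$, by (a) and because $Z_r=\emptyset$ for each root $r$ of the forest.
So the size condition holds with $w=p-1$. Let $v$ be any vertex other than the
first root, and let $S$ consist of $v$ and its descendants. Then
$S\subseteq F_v$ and $S\cap Z_v=\emptyset$. A walk in $D-Z_v$ starting in $S$
can be prefixed by a tree path from $v$, so by the claim it stays in $F_v$. The
vertices of $F_v\setminus S$ were finished before any vertex of $S$ was
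visited, so they have no arcs to $S$. Hence the walk cannot leave $S$ and
return, and $S$ is $Z_v$-normal.
\end{proof}

Both bounds are attained by the complete digraph on $p$ vertices
\cite{kintali}. The second improves the bound $3p+1$ derived from DAG-width in
\cite{BL}.

\section{Concluding remarks}

The proof of Theorem~\ref{main} can be read as a strategy for the cops. They
grow a path towards the robber, one vertex at a time, and occupy only its last
$p$ vertices. Any cop further back would be idle, since a route from the robber
to that cop through the rest of the digraph would yield a cycle with more than
$p$ vertices.

The exponent in Corollary~\ref{alg} grows with $p$, and we do not know whether
this is necessary.

\begin{problem}
Are there a function $f$ and a constant $c$ such that every digraph with $n$
vertices and circumference at most $p$ has a DAG-decomposition of width at most
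$p$ with at most $f(p)n^c$ nodes?
\end{problem}

\section{Appendix}

A small example shows why Theorem~\ref{main} uses all paths and not only those
of one search tree. Let $D$ be the union of the 3-cycles $abca$ and $adca$, so
that $p=3$. A depth-first search from $a$ may produce the tree with arcs
$ab$, $bc$ and $ad$. Its paths from the root are $a$, $ab$, $abc$ and $ad$.
With these four nodes alone, D3 fails at the arc $(a,ad)$, because the arc $dc$
leaves $\{d\}$ and is not guarded by $\{a\}$.

The forest $H$ also contains the node $adc$. The set to be guarded at $(a,ad)$
then becomes $R=\{c,d\}$, and the only arc leaving it is $ca$. The whole of $H$
is
\[
\begin{array}{lll}
a\to ab\to abc, & a\to ad\to adc, & b\to bc\to bca\to bcad,\\
c\to ca\to cab, & ca\to cad, & d\to dc\to dca\to dcab.
\end{array}
\]
The nodes $bcad$ and $dcab$ have bags $\{c,a,d\}$ and $\{c,a,b\}$, and every
other bag is the whole vertex set of its path. In Corollary~\ref{alg} these two
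nodes are identified with $cad$ and $cab$ respectively.

\end{document}
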